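\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,eucal,microtype}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Spc}{\mathsf{Spc}}
\DeclareMathOperator{\modcat}{\mathsf{mod}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\cone}{\mathsf{cone}}

\newcommand{\T}{\mathsf T}
\newcommand{\Sub}{\mathsf S}
\newcommand{\I}{\mathsf I}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dperf}{\mathsf D^{\mathsf{perf}}}
\newcommand{\A}{\mathcal A}
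\newcommand{\Del}{\mathcal D}
\newcommand{\Pol}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\xto}{\xrightarrow}

\title{Strong generators and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steen and Stevenson proved that a rigid tensor triangulated category with connected Balmer spectrum has no strongly generated thick tensor ideals besides, possibly, the trivial ones. We extend this from ideals to thick subcategories that are only closed under tensor products: if such a subcategory is non-zero and has a Schur-finite strong generator, then it contains the unit. Schur-finiteness is automatic for perfect complexes over schemes and in Ext-finite categories, and we show by example that it cannot be omitted. For ideals we remove the symmetry assumption and require a dual only for the generator. For the stable module category of a finite group no closure condition is needed: the strongly generated thick subcategories are exactly the sums of blocks.
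\end{abstract}

\maketitle

\section{Introduction}

A triangulated category is strongly generated if all of its objects can be built from a single one with a bounded number of cones. Since the work of Bondal and Van den Bergh \cite{bvdb} and Rouquier \cite{rouquier} this has been the usual hypothesis in representability theorems, and it is now known to be rare among thick subcategories. Oppermann and \v{S}\v{t}ov\'\i\v{c}ek \cite{os} showed that, over a noetherian algebra, a strongly generated thick subcategory of the bounded derived category which contains the perfect complexes is the whole category. Elagin and Lunts \cite{el} obtained the same conclusion for all non-zero strongly generated thick subcategories when the ring is commutative noetherian with connected spectrum. The closest result to ours is that of Steen and Stevenson \cite[Theorem~4.1]{ss}: in an essentially small rigid tensor triangulated category $\T$ with connected spectrum, a non-zero strongly generated thick tensor ideal contains the unit, and so equals $\T$. Exceptional objects show that the word ``ideal'' cannot simply be deleted from this statement. Our purpose is to find out how much of it is needed.

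To say that the thick subcategory $\langle g\rangle$ is an ideal is to ask that it contain $g\otimes t$ for every $t\in\T$. We prove in Theorem~\ref{thm:main} that the single condition $g\otimes g\in\langle g\rangle$ is enough, provided $g$ is Schur-finite, that is, satisfies a non-trivial identity under the action of the symmetric groups on its tensor powers. There is no restriction on the characteristic. The proviso holds for every perfect complex on a quasi-compact quasi-separated scheme, and it is automatic when $g$ has a finite dimensional graded endomorphism algebra. The main step is Theorem~\ref{thm:duals}, which says that such a subcategory is closed under duals, much as a closed submonoid of an algebraic group is a subgroup. One would like to have these results with no hypothesis on $g$, but then they are false. In Theorem~\ref{thm:counter} we construct a non-zero thick subcategory of Rouquier dimension zero which is closed under tensor products and lies in a proper ideal, although the spectrum is connected.

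We begin by strengthening the theorem for ideals. In Theorem~\ref{thm:ideal} the tensor product need not be symmetric, only the generator need have a dual, and the bound on the number of cones is allowed to ignore tensoring with arbitrary objects. The result is an equivalence, and when the bound fails it provides an explicit object of each level. Finally, for the stable module category of a finite group, where \cite[Section~5.2]{ss} treats the ideals, Theorem~\ref{thm:groups} determines all strongly generated thick subcategories.

\section{Preliminaries}

We fix notation and collect the standard facts that will be used. The suspension is written $\Sigma$, and the idempotent completion of a triangulated category $\T$ is written $\T^\natural$. For $\Sub\subseteq\T$ we denote by $\Sub^\perp$ the objects receiving no non-zero morphism from $\Sub$.

\subsection{Levels and ghosts}

For a class of objects $\X$, let $\langle\X\rangle$ be the thick subcategory it generates. Put $\langle\X\rangle_0=0$, let $\langle\X\rangle_1$ consist of the summands of finite sums of suspensions of objects of $\X$, and let $\langle\X\rangle_n$ consist of the summands of objects $b$ occurring in a triangle $a\to b\to c\to\Sigma a$ with $a\in\langle\X\rangle_{n-1}$ and $c\in\langle\X\rangle_1$. The union of these classes is $\langle\X\rangle$. The \emph{level} of an object with respect to $\X$ is the least $n$ for which it belongs to $\langle\X\rangle_n$. We call $g$ a \emph{strong generator} of $\Sub$ if $\Sub=\langle g\rangle_n$ for some $n$. If one generator of $\Sub$ is strong then all are.

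\begin{lemma}[Ghost lemma, {\cite[Lemma~4.11]{rouquier}}]\label{lem:ghost}
Let $F_0\to F_1\to\cdots\to F_n$ be natural transformations of cohomological functors, each vanishing on all suspensions of objects of $\X$. Then their composite vanishes on $\langle\X\rangle_n$.
\end{lemma}

We say that $b\colon t\to v$ \emph{kills} $\Sub$ if $b\varphi=0$ for every $\varphi\colon s\to t$ with $s\in\Sub$. The next lemma is a form of a result of Neeman \cite[Proposition~1.4]{neeman}.

\begin{lemma}\label{lem:adjoint}
Let $\Sub$ be a thick subcategory of an idempotent complete triangulated category. Suppose every object is the source of a morphism which kills $\Sub$ and has its cone in $\Sub$. Then every object $t$ lies in a triangle $e\to t\to f\to\Sigma e$ with $e\in\Sub$ and $f\in\Sub^\perp$.
\end{lemma}

\begin{proof}
Choose such morphisms $b\colon t\to v$ and $b'\colon v\to v'$. The fibre of $b'b$ is in $\Sub$, so $b=ub'b$ for some $u$. The endomorphism $\theta=ub'$ of $v$ kills $\Sub$ and satisfies $\theta b=b$. Hence $1-\theta$ factors through $\cone(b)\in\Sub$, and so $\theta(1-\theta)=0$. The image $f$ of the idempotent $\theta$ lies in $\Sub^\perp$. As $b$ factors through the summand $f$ of $v$, the cone of $t\to f$ is a summand of $\cone(b)$.
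\end{proof}

\subsection{Tensor products and duals}

A \emph{monoidal triangulated category} is a triangulated category $\T$ with a monoidal structure $(\otimes,\unit)$ which is exact in each variable. An object $g$ is \emph{dualizable} if there are an object $g^\vee$ and morphisms $g\otimes g^\vee\to\unit$ and $\unit\to g^\vee\otimes g$ satisfying the triangle identities; a dual on the other side is not required. In this case
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(g\otimes x,y)&\cong\Hom(x,g^\vee\otimes y),\\
\Hom(x\otimes g^\vee,y)&\cong\Hom(x,y\otimes g).
\end{aligned}
\end{equation}
Moreover $g$ is a summand of $g\otimes g^\vee\otimes g$, and $g^\vee$ is a summand of $g^\vee\otimes g\otimes g^\vee$. In particular a thick two-sided ideal containing $g$ contains $g^\vee$.

If $\otimes$ is symmetric we speak of a \emph{tensor triangulated category}. It is \emph{rigid} if all objects are dualizable and, as usual, $(-)^\vee$ is exact. Rigidity passes to idempotent completions and to quotients by thick tensor ideals. In a rigid category $y\otimes y=0$ implies $y=0$.

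\subsection{The Balmer spectrum}

Let $\T$ be an essentially small rigid tensor triangulated category. Its spectrum $\Spc\T$ is the spectral space of prime thick tensor ideals \cite{balmer05}, and is unchanged by idempotent completion. The support $\supp x=\{\mathcal P\mid x\notin\mathcal P\}$ is closed and has quasi-compact complement. The closure of a point $\mathcal Q$ consists of the primes contained in $\mathcal Q$. An object $y$ is in the thick ideal generated by $x$ if and only if $\supp y\subseteq\supp x$. By \cite[Theorem~2.11]{balmer07}, partitions of $\Spc\T$ into two closed subsets correspond, via supports, to decompositions $\unit\cong e\oplus f$ in $\T^\natural$. Thus $\Spc\T$ is connected precisely when $\End(\unit)$ has no non-trivial idempotents.

\subsection{Schur-finite objects}

Let $\Bbbk$ be either $\Z$ or a field, and let $\T$ be a $\Bbbk$-linear tensor triangulated category. The symmetry makes the group algebra $\Bbbk\Sym_n$ act on $g^{\otimes n}$. We call $g$ \emph{Schur-finite} if, for every maximal ideal $\mathfrak m$ of $\Bbbk$, some element of some $\Bbbk\Sym_n$ has a coefficient outside $\mathfrak m$ and acts as zero on $g^{\otimes n}$. One may always take $\Bbbk=\Z$. For $\Bbbk=\Q$ the condition says that a Schur functor annihilates $g$, which is the familiar notion from \cite{deligne02}; see \cite{hyslop} for many triangulated examples. Linear tensor functors preserve Schur-finiteness.

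\section{The case of tensor ideals}\label{sec:ideals}

Let $g$ be a dualizable object of a monoidal triangulated category $\T$. Complete the evaluation map to a triangle, and then do the same for the tensor powers of the resulting morphism $\xi$:
\[
g\otimes g^\vee\to\unit\xto{\ \xi\ }w\to\Sigma(g\otimes g^\vee),
\qquad
k_n\to\unit\xto{\ \xi^{\otimes n}\ }w^{\otimes n}\to\Sigma k_n .
\]
This is an Adams tower in the sense of \cite{christensen}. We write $g\otimes\T$ for the class of all objects $g\otimes t$, and similarly $\T\otimes g$.

\begin{thm}\label{thm:ideal}
Let $\T$ be a monoidal triangulated category and $\Sub$ a thick two-sided ideal with $\Sub=\langle g\otimes\T\rangle=\langle\T\otimes g\rangle$ for a dualizable object $g$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sub=\langle g\otimes\T\rangle_n$ for some $n\geq0$.
\item[(b)] The composite $k_{n+1}\to\unit\to w^{\otimes n}$ is zero for some $n\geq0$.
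\item[(c)] In $\T^\natural$ we have $\unit\cong e\oplus f$, with $e\in\Sub^\natural$ and $f\otimes\Sub=0=\Sub\otimes f$.
\end{enumerate}
If these fail, then for each $n\geq1$ the object $k_n\in\Sub$ has level exactly $n$ with respect to $g\otimes\T$.
\end{thm}

\begin{remark}\label{rem:open}
The hypothesis on $\Sub$ holds if $\Sub=\langle g\rangle$ is a two-sided ideal, and also if $\T$ is symmetric and $\Sub$ is the thick ideal generated by $g$. If $\T$ is an essentially small rigid tensor triangulated category, then (c) says that $\supp g$ is open. Condition (b) is both preserved and reflected by faithful exact monoidal functors, a fact we use in Section~\ref{sec:counter}.
\end{remark}

The tower replaces the representability theorem used in \cite{ss}. What we need from it is the following.

\begin{lemma}\label{lem:tower}
The object $k_n$ lies in $\langle g\otimes\T\rangle_n$, and $\xi^{\otimes n}\otimes t$ kills $\langle g\otimes\T\rangle_n$ for every $t\in\T$.
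\end{lemma}

\begin{proof}
Since $\xi^{\otimes(n+1)}=(\xi\otimes w^{\otimes n})\circ\xi^{\otimes n}$, the octahedral axiom gives triangles
\[
k_n\to k_{n+1}\to g\otimes g^\vee\otimes w^{\otimes n}\to\Sigma k_n,
\]
which prove the first claim. Every morphism $g\otimes x\to t$ factors through the counit $g\otimes g^\vee\otimes t\to t$, so $\xi\otimes t$ kills $g\otimes\T$. This class is closed under suspensions, and $\xi^{\otimes n}\otimes t$ is a composite of $n$ morphisms of the form $\xi\otimes t'$. Now apply Lemma~\ref{lem:ghost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
If $k_{n+1}\in\langle g\otimes\T\rangle_n$, then the composite in (b) vanishes by Lemma~\ref{lem:tower}. This shows that (a) implies (b), and it also proves the last assertion.

Assume (b), so that $\xi^{\otimes n}$ factors through $\xi^{\otimes(n+1)}$. Tensoring this factorization with powers of $\xi$ shows that $\xi^{\otimes n}$ factors through $\xi^{\otimes m}$ for every $m\geq n$. Each object of $\Sub$ has finite level, so by Lemma~\ref{lem:tower} the morphism $\xi^{\otimes n}\otimes t$ kills $\Sub$ for every $t$. In particular any $s\in\Sub$ is a summand of $k_n\otimes s\in\langle g\otimes\T\rangle_n$, which gives (a).

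To deduce (c) as well, we pass to $\T^\natural$ and $\Sub^\natural$, dropping $\natural$ from the notation. The cone of $\xi^{\otimes n}\otimes t$ is in $\Sub$, so Lemma~\ref{lem:adjoint} gives a triangle $e\to\unit\to f\to\Sigma e$ with $e\in\Sub$ and $f\in\Sub^\perp$. We use \eqref{eq:adj} three times, recalling that $g^\vee\in\Sub$. First,
\[
\Hom(t,f\otimes g)\cong\Hom(t\otimes g^\vee,f)=0
\]
for all $t$, so $f\otimes g=0$ and hence $f\otimes\Sub=0$. Next,
\[
\Hom(f,t\otimes g)\cong\Hom(f\otimes g^\vee,t)=0,
\]
so $\Hom(f,\Sub)=0$ and the triangle splits. Finally
\[
\Hom(g\otimes f,t)\cong\Hom(f,g^\vee\otimes t)=0,
\]
so $g\otimes f=0$ and hence $\Sub\otimes f=0$.

Conversely, assume (c). Then $\Hom(g\otimes t,f)\cong\Hom(t,g^\vee\otimes f)=0$, so $\Hom(\Sub,f)=0$ and every $k_m\to\unit$ factors through $e$. Choose $n$ such that $e$ is a summand of an object of $\langle g\otimes\T\rangle_n$. The composite $e\to\unit\to w^{\otimes n}$ is zero by Lemma~\ref{lem:tower}, and (b) follows.
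\end{proof}

\begin{cor}\label{cor:ideal}
Let $\T$ be a monoidal triangulated category such that $\End(\unit)$ has no non-trivial idempotents. A thick two-sided ideal of $\T$ with a dualizable strong generator is $0$ or $\T$.
\end{cor}

\begin{proof}
Condition (a) holds, and in (c) one of $e$ and $f$ must vanish.
\end{proof}

\begin{ex}
The generator must be dualizable. Let $\T$ be the bounded derived category of finite dimensional vector spaces graded by the multiplicative monoid $\{1,0\}$. It has two simple objects $\unit$ and $z$, with $z\otimes z=z$. Its primes are $0\subset\langle z\rangle$, so the spectrum is connected, and $\langle z\rangle=\langle z\rangle_1$ is a proper non-zero ideal.

The ideal must also be two-sided. Let $A$ be the algebra of upper triangular $2\times2$ matrices over a field $k$, and let $P$ be an indecomposable projective left module. In the bounded derived category of finite dimensional $A$-bimodules every object is dualizable and $\End(\unit)=k$. But $\langle P\otimes_kA\rangle$ is a proper right ideal, and it is strongly generated because it is equivalent to $\Db(\modcat A)$.
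\end{ex}

\section{Subcategories closed under tensor products}\label{sec:main}

We now return to the symmetric setting and leave ideals behind. Note that $\langle g\rangle$ is closed under tensor products as soon as it contains $g\otimes g$.

\begin{thm}\label{thm:main}
Let $\T$ be an essentially small rigid tensor triangulated category with connected spectrum. Let $\Sub$ be a non-zero thick subcategory with a strong generator $g$ such that $g\otimes g\in\Sub$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $g^\vee\in\Sub$;
\item[(ii)] $g$ is Schur-finite;
\item[(iii)] $\T$ is linear over a field and $\bigoplus_i\Hom(g,\Sigma^ig)$ is finite dimensional.
\end{enumerate}
Then $\Sub$ contains $\unit$ and is closed under duals.
\end{thm}

\begin{remark}
Tensor ideals satisfy (i), and case (i) is essentially a restatement of the theorem of Steen and Stevenson. The new cases are (ii) and (iii). One cannot conclude that $\Sub=\T$, as is shown by $\langle\mathcal O\rangle$ on the projective line.
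\end{remark}

The main ingredient involves neither connectedness nor strong generation.

\begin{thm}\label{thm:duals}
Let $g$ be a Schur-finite object of an essentially small rigid tensor triangulated category. If $g\otimes g\in\langle g\rangle$, then $g^\vee\in\langle g\rangle$.
\end{thm}

We need two facts about group algebras of symmetric groups. Let $\Lambda$ be a commutative artinian local ring, and regard $\Sym_n\subseteq\Sym_N$ for $n\leq N$ in the usual way. Recall that an ideal of an artinian ring contains a non-zero idempotent unless it is nilpotent. The first lemma follows the idea of Formanek's proof that the group algebra of the infinite symmetric group is semiprimitive \cite{formanek}.

\begin{lemma}\label{lem:formanek}
If $a\in\Lambda\Sym_n$ has an invertible coefficient, then for some $N\geq n$ the ideal of $\Lambda\Sym_N$ generated by $a$ contains a non-zero idempotent.
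\end{lemma}

\begin{proof}
It is enough to show that this ideal is not nilpotent, so we may assume $\Lambda$ is a field. In characteristic zero $\Lambda\Sym_n$ is semisimple and $N=n$ will do. Suppose the characteristic is $p>0$. Write $a=\sum a_\pi\pi$; after multiplying by a permutation we may assume $a_1\neq0$.

Put $N=p+p^2+\dots+p^n$. Choose $\sigma\in\Sym_N$ with $n$ disjoint cycles, of which the $i$th has length $p^i$ and meets $\{1,\dots,n\}$ in $\{i\}$. For $\pi\in\Sym_n$ the cycles of $\pi\sigma$ correspond to the cycles $C$ of $\pi$, and have lengths $\sum_{i\in C}p^i$. Such a sum is a power of $p$ only when $C$ is a singleton. So $\pi\sigma$ has $p$-power order only for $\pi=1$. If $q$ is a power of $p$, then
\[
(a\sigma)^q\equiv\sum_\pi a_\pi^q(\pi\sigma)^q
\]
modulo sums of commutators, and in a commutator the coefficient of the identity is zero. For all large $q$ the coefficient of the identity in $(a\sigma)^q$ is therefore $a_1^q\neq0$. Thus $a\sigma$ is not nilpotent.
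\end{proof}

Let $E\colon\Lambda\Sym_m\to\Lambda\Sym_{m-1}$ be the linear map which fixes $\Sym_{m-1}$ and sends all other permutations to zero. It is a map of $\Lambda\Sym_{m-1}$-bimodules.

\begin{lemma}\label{lem:restrict}
If $\mathfrak a\subseteq\Lambda\Sym_m$ is the ideal generated by a non-zero idempotent, then the ideal $\mathfrak b=E(\mathfrak a)$ contains a non-zero idempotent.
\end{lemma}

\begin{proof}
We have $a=\sum_\rho E(a\rho^{-1})\rho$, where $\rho$ runs through representatives of the cosets $\Sym_{m-1}\rho$. So $\mathfrak a\subseteq\mathfrak b\cdot\Lambda\Sym_m$, and therefore $\mathfrak a=\mathfrak a^2\subseteq\mathfrak b\mathfrak a$. Iterating gives $0\neq\mathfrak a\subseteq\mathfrak b^j\mathfrak a$ for all $j$, so $\mathfrak b$ is not nilpotent.
\end{proof}

For a vector bundle of rank $r$, the dual tensored with the determinant is the exterior power of degree $r-1$. The next lemma is a substitute for this formula.

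\begin{lemma}\label{lem:det}
Let $g\neq0$ be a Schur-finite object of an idempotent complete rigid tensor triangulated category, with $g\otimes g\in\langle g\rangle$. There is an object $y$ with $y\otimes g\neq0$ and $y\otimes g^\vee\in\langle g\rangle$.
\end{lemma}

\begin{proof}
Observe that $x\otimes g\neq0$ for every non-zero $x\in\langle g\rangle$, since otherwise $x\otimes x=0$.

We first choose a non-zero object $c\in\langle g\rangle$ and an artinian local ring $\Lambda$ acting on it. If $\Bbbk$ is a field, take $c=g$ and $\Lambda=\Bbbk$. If $\Bbbk=\Z$ and all primes act invertibly on $g$, take $c=g$ and $\Lambda=\Q$. Otherwise some prime $p$ is not invertible on $g$. We then let $c$ be the cone of $p\colon g\to g$, which is annihilated by $p^2$, and take $\Lambda=\Z/p^2$. In all cases $\Lambda\Sym_m$ acts on the object
\[
c_m=c\otimes g^{\otimes m}\in\langle g\rangle .
\]

By Schur-finiteness and Lemma~\ref{lem:formanek}, there is an $m$ for which a non-zero idempotent of $\Lambda\Sym_m$ acts as zero on $c_m$. Take the least such $m$. As $\Lambda$ is local and $c_0$ and $c_1$ are non-zero, $m\geq2$. Lemma~\ref{lem:restrict} provides an $a\in\Lambda\Sym_m$, acting as zero on $c_m$, such that $b=E(a)$ is a non-zero idempotent. Let $y$ be the image of $b$ on $c_{m-1}$. It lies in $\langle g\rangle$ and is non-zero by the minimality of $m$, so $y\otimes g\neq0$.

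Dualizing the last tensor factor gives an isomorphism of $\End(c_{m-1})$-bimodules
\[
\beta\colon\End(c_{m-1}\otimes g)\longrightarrow\End(c_{m-1}\otimes g^\vee)
\]
which preserves the identity. It takes the transposition $\tau=(m-1,m)$ to the composite
\[
c_{m-2}\otimes g\otimes g^\vee\longrightarrow c_{m-2}\longrightarrow c_{m-2}\otimes g\otimes g^\vee
\]
of evaluation and coevaluation. Every permutation outside $\Sym_{m-1}$ lies in $\Sym_{m-1}\tau\Sym_{m-1}$, so $\beta(a-b)$ factors through a finite sum of copies of $c_{m-2}$. Since $\beta(a)=0$, the same is true of the idempotent $\beta(b)=b\otimes g^\vee$. Its image $y\otimes g^\vee$ is thus a summand of such a sum, and belongs to $\langle g\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duals}]
We may assume that the ambient category $\T$ is generated, as a thick subcategory, by the objects $g^{\otimes i}\otimes(g^\vee)^{\otimes j}$ with $i,j\geq0$. The subcategory
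\[
\I=\{t\in\T\mid t\otimes\T\subseteq\langle g\rangle\}
\]
is a thick tensor ideal contained in $\langle g\rangle$. It suffices to prove $g\in\I$, for then $g^\vee\in\I$. Suppose that $g\notin\I$.

Put $\T'=(\T/\I)^\natural$, and let $\Sub'$ be the thick subcategory of $\T'$ generated by the image of $g$, which is non-zero. Because $\I\subseteq\langle g\rangle$, an object of $\T$ has its image in $\Sub'$ if and only if it lies in $\langle g\rangle$. We claim that
\begin{equation}\label{eq:noideal}
z\in\T'\ \text{ and }\ z\otimes\T'\subseteq\Sub'\quad\Longrightarrow\quad z=0 .
\end{equation}
Indeed, $z\oplus\Sigma z$ is isomorphic to the image of some $t\in\T$, and the hypothesis on $z$ gives $t\in\I$.

From now on we work in $\T'$. The subcategory $\Sub''=\langle g^\vee\rangle$ consists of the duals of the objects of $\Sub'$, so it too is closed under tensor products. Let $y$ be as in Lemma~\ref{lem:det}. Then $y\otimes g^\vee\in\Sub'$ and, dually, $y^\vee\otimes g\in\Sub''$. Hence
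\[
y\otimes\Sub''\subseteq\Sub'\qquad\text{and}\qquad y^\vee\otimes\Sub'\subseteq\Sub''.
\]
For $i,j\geq0$ the second inclusion shows that $y^\vee\otimes g^{\otimes(i+1)}\otimes(g^\vee)^{\otimes j}\in\Sub''$. The first then yields
\[
(y\otimes y^\vee\otimes g)\otimes g^{\otimes i}\otimes(g^\vee)^{\otimes j}\in\Sub' .
\]
So $y\otimes y^\vee\otimes g=0$ by \eqref{eq:noideal}. This is absurd, because the non-zero object $y\otimes g$ is a summand of $y\otimes y^\vee\otimes y\otimes g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that (iii) implies (ii). There is an $r$ such that $g\otimes g$ is a summand of an iterated extension of $r$ suspensions of $g$. Then $g^{\otimes(n+1)}$ is a summand of an iterated extension of $r$ suspensions of $g^{\otimes n}$ for each $n\geq1$. The numbers $d_n=\sum_i\dim\Hom(g^{\otimes n},\Sigma^ig^{\otimes n})$ therefore satisfy $d_{n+1}\leq r^2d_n$. So $d_n<n!$ for large $n$, and $\Bbbk\Sym_n$ cannot act faithfully on $g^{\otimes n}$.

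By Theorem~\ref{thm:duals}, (ii) implies (i), so we may assume (i). Then $\Sub$ is closed under duals. The subcategory $\langle\unit\oplus g\rangle$ is closed under tensor products, $g$ is dualizable in it, and it contains $\Sub$ as an ideal. As $\Spc\T$ is connected, $\End(\unit)$ has no non-trivial idempotents. Corollary~\ref{cor:ideal} now gives $\Sub=\langle\unit\oplus g\rangle$.
\end{proof}

\section{A counterexample}\label{sec:counter}

Without one of the conditions (i)--(iii), Theorem~\ref{thm:main} fails as badly as it can.

\begin{thm}\label{thm:counter}
There exist a $\CC$-linear essentially small rigid tensor triangulated category $\T$ with connected spectrum and a non-zero object $g\in\T$ such that $\langle g\rangle=\langle g\rangle_1$ is closed under tensor products and is contained in a proper thick tensor ideal.
\end{thm}

The subcategory will consist of the positively graded objects in a category of objects ``graded by $\RR$''. To make sense of this in a rigid category we integrate against the Euler characteristic, an idea taken from the work of Harman and Snowden \cite{hs}; see also \cite{chs}. Strong generation is then forced by means of Deligne's interpolation category.

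By a \emph{dg tensor category} we mean a small $\CC$-linear symmetric monoidal dg category $\A$ all of whose objects are dualizable in $Z^0\A$. We call it \emph{complete} if it has shifts and cones and idempotents split in $Z^0\A$. In that case $H^0\A$ is a rigid tensor triangulated category. Any dg tensor category embeds fully faithfully in a complete one, obtained by forming twisted complexes and then splitting closed idempotents of degree zero.

Let $\Del$ be Deligne's category $\operatorname{Rep}(GL_t)$ over $\CC$ for $t=1/2$, and let $W$ be its tautological object. We use two facts from \cite[\S10]{deligne07}. The category $\Del$ is rigid and semisimple, with $\End(\unit)=\CC$ and finite dimensional morphism spaces. Moreover, any dualizable object of dimension $1/2$ in an idempotent complete $\CC$-linear additive symmetric monoidal category is the image of $W$ under a $\CC$-linear symmetric monoidal functor.

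\begin{lemma}\label{lem:absorb}
Let $\A_0$ be a complete dg tensor category with an object $W$ of dimension $1/2$ in $Z^0\A_0$. There is a dg tensor functor $\A_0\to\A$, faithful on $H^0$, such that $\A$ is complete and every object of $\A$ is a summand of $W$ in $Z^0\A$.
\end{lemma}

\begin{proof}
For any object $y$ we have $\dim\Sigma y=-\dim y$, so $W\oplus y\oplus\Sigma y$ also has dimension $1/2$. Let $F,G\colon\Del\to Z^0\A_0$ classify $W$ and $W\oplus y\oplus\Sigma y$ respectively. We adjoin an isomorphism $G\cong F$ by the usual Tannakian construction. In the ind-completion of $Z^0\A_0$ form the coend
\[
A_y=\int^{d\in\Del}(Fd)^\vee\otimes Gd\;\cong\;\bigoplus_\lambda(F\lambda)^\vee\otimes G\lambda ,
\]
where $\lambda$ runs over the simple objects of $\Del$. The isomorphisms
\[
(Fd)^\vee\otimes Gd\otimes(Fd')^\vee\otimes Gd'\cong F(d\otimes d')^\vee\otimes G(d\otimes d')
\]
make $A_y$ an algebra, which is commutative because $F$ and $G$ are symmetric. Its unit is the inclusion of the summand $\lambda=\unit$.

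Let $A$ be the tensor product of the algebras $A_y$ over all objects $y$ of $\A_0$, that is, the colimit of the finite tensor products. It is again a commutative algebra and a formal sum $\bigoplus_iA^i$ of objects of $\A_0$, whose unit is the inclusion of a summand. Let $\A_0'$ be the dg tensor category of free $A$-modules. It has the same objects as $\A_0$, its morphism complexes are
\[
\A_0'(x,x')=\bigoplus_i\A_0(x,A^i\otimes x'),
\]
and composition and tensor product are given by the multiplication of $A$. The functor $\A_0\to\A_0'$ is split injective on morphism complexes.

For each $y$, the canonical maps $(Fd)^\vee\otimes Gd\to A_y\to A$ correspond to morphisms $Gd\to Fd$ in $Z^0\A_0'$. They are natural in $d$ by the definition of the coend, and monoidal by the definition of the product. A monoidal transformation between monoidal functors on a rigid category is invertible. Hence $W\cong W\oplus y\oplus\Sigma y$ in $Z^0\A_0'$.

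Let $\A_1$ be the completion of $\A_0'$. Repeating the construction gives a chain $\A_0\to\A_1\to\A_2\to\cdots$ in which each functor is split injective on morphism complexes and makes every object of its source a summand of $W$. The union $\A$ of this chain has the required properties.
\end{proof}

Next we construct the grading group. Below, a \emph{cone} is a closed convex polyhedral cone in a real vector space, and $[C]$ is its indicator function. For a linear map $\phi$, the rule $[C]\mapsto[\phi(C)]$ extends to a linear map on the span of these functions \cite[Section~I.9]{barvinok}.

Define a $\CC$-linear category $\Pol$ whose objects are the spaces $\RR^n$, $n\geq0$. The morphisms $\RR^m\to\RR^n$ are the functions on $\RR^m\times\RR^n$ which are linear combinations of indicator functions of cones. We set $[D]\circ[C]=[D\circ C]$, using composition of relations. This extends bilinearly, since it is given by pulling back, multiplying functions and pushing forward along a projection. Just as for relations, the product of spaces makes $\Pol$ symmetric monoidal and each object is self-dual by means of the diagonal. The unit is $\RR^0$, and $\End(\unit)=\CC$.

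\begin{lemma}\label{lem:hopf}
The object $H=\RR$ of $\Pol$ is a separable, commutative and cocommutative Hopf algebra. The algebra $\Hom(\unit,H)$ contains a non-zero idempotent $\epsilon$ with
\[
(\epsilon\otimes\epsilon)\cdot\Delta(\epsilon)=\epsilon\otimes\epsilon,
\]
and $\epsilon$ is sent to zero by a linear symmetric monoidal functor from $\Pol$ to vector spaces.
\end{lemma}

\begin{proof}
Sending a linear map to the converse of its graph is a contravariant symmetric monoidal functor to $\Pol$. It turns the abelian group $\RR$ into a commutative and cocommutative Hopf algebra, whose product comes from the diagonal and whose coproduct $\Delta$ comes from addition. The graph of the diagonal is a bimodule section $H\to H\otimes H$ of the product, as one checks on relations. So $H$ is separable.

Morphisms $\unit\to H^{\otimes n}$ are functions on $\RR^n$. They multiply pointwise, and $\Delta$ acts by pullback along addition. Let $\epsilon=[\RR_{\geq0}]-[\{0\}]$ be the indicator function of the positive reals. The displayed identity says that a sum of two positive numbers is positive. Finally, every cone contains the origin. So sending each object to $\CC$ and each morphism to its value at the origin is a symmetric monoidal functor, and it annihilates $\epsilon$.
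\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Regard the tensor product $\Pol\otimes_\CC\Del$ as a dg tensor category concentrated in degree zero. Let $\A_0$ be its completion, and let $\A_0\to\A$ be as in Lemma~\ref{lem:absorb}. Write $Y=\epsilon H$, a non-zero summand of $H$ in $\A_0$.

The functor of Lemma~\ref{lem:hopf} induces an exact tensor functor from $H^0\A_0$ to the bounded homotopy category of $\Del$ which annihilates $Y$. So $Y$ generates a non-zero proper ideal of $H^0\A_0$. As $\End(\unit)=\CC$ in this category, the conditions of Theorem~\ref{thm:ideal} fail for $Y$. By Remark~\ref{rem:open} they still fail in $H^0\A$, and $\supp Y$ is not open in $\Spc H^0\A$.

Consider the dg category of $H$-modules in $\A$. Its objects are the $H$-modules in $Z^0\A$, and its morphism complexes consist of the $H$-linear maps. Since $H$ is a cocommutative Hopf algebra, this is a complete dg tensor category, with $H$ acting on tensor products through $\Delta$ and on duals through the antipode. Let $\T_1$ be its homotopy category. As $H$ is commutative, each module decomposes functorially as $M=\epsilon M\oplus(1-\epsilon)M$. Put $g=Y\otimes W$, a summand of the free module $H\otimes W$. We record two properties.
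\begin{enumerate}
\item If $\epsilon$ acts as the identity on $M$ and $N$, then it does so on $M\otimes N$. This follows from the identity in Lemma~\ref{lem:hopf}.
\item Each $\epsilon M$ is a summand of $g$. Indeed, by separability $M$ is a summand of the free module on its underlying object, and that object is a summand of $W$. So $M$ is a summand of $H\otimes W$.
\end{enumerate}

The forgetful functor induces a continuous map $\Spc H^0\A\to\Spc\T_1$. The preimage of $\supp g$ is $\supp(Y\otimes W)$, and this equals $\supp Y$ because $W$ has invertible dimension. Hence $\supp g$ is not open. Its complement is quasi-compact and open but not closed, and such a subset of a spectral space is not stable under specialization. So there are primes $\mathcal P\subseteq\mathcal Q$ of $\T_1$ with $g\notin\mathcal P$ and $g\in\mathcal Q$.

Set $\T=\T_1/\mathcal P$. Its zero ideal is prime and lies in the closure of every point, so $\Spc\T$ is connected. The object $g$ is non-zero in $\T$ and belongs to the proper ideal $\mathcal Q/\mathcal P$. The exact functor $M\mapsto(1-\epsilon)M$ preserves the thick subcategory $\mathcal P$, so it descends to $\T$. Its kernel is a thick subcategory, consisting of the objects isomorphic to some $\epsilon M$. This kernel is closed under tensor products by (1), and it equals $\langle g\rangle_1$ by (2).
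\end{proof}

\section{Applications}

We finish with three settings in which the preceding results go beyond the case of ideals in a symmetric category.

\subsection{Perfect complexes over schemes}

For schemes the hypothesis of Theorem~\ref{thm:main} costs nothing.

\begin{thm}
Let $X$ be a quasi-compact and quasi-separated scheme, and let $\Sub=\langle g\rangle\subseteq\Dperf(X)$ be closed under tensor products. Then $\Sub$ is closed under duals. If $X$ is connected and $\Sub$ is non-zero and strongly generated, then $\mathcal O_X\in\Sub$.
\end{thm}

\begin{proof}
As $\End(\unit)=\Gamma(X,\mathcal O_X)$, by Theorems~\ref{thm:duals} and~\ref{thm:main} it is enough to show that $g$ is Schur-finite over $\Z$. Cover $X$ by finitely many open sets $U_i$ on which $g$ is represented by a bounded complex of finite free modules, with underlying graded module $V_i\otimes_\Z\mathcal O_{U_i}$. Let $r$ be the rank of the graded free abelian group $V=\bigoplus_iV_i$. If $n!>r^{2n}$, the kernel of $\Z\Sym_n\to\End(V^{\otimes n})$ is a non-zero saturated subgroup, so it contains an element $a$ with coprime coefficients. The endomorphism of $g^{\otimes n}$ defined by $a$ vanishes on each $U_i$. By Thomason's theorem \cite[Theorem~3.6]{thomason}, a morphism of perfect complexes on $X$ which vanishes over all residue fields is tensor nilpotent. So $a^{\otimes N}\in\Z\Sym_{nN}$ acts as zero on $g^{\otimes nN}$ for some $N$, and its coefficients are again coprime.
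\end{proof}

If $X$ is a connected smooth variety, then $\Dperf(X)$ is strongly generated \cite[Theorem~3.1.4]{bvdb}, and hence so is each component of a semi-orthogonal decomposition. Thus a non-zero component which is closed under tensor products must contain $\mathcal O_X$ and be closed under duals.

\subsection{Stable categories of Hopf algebras}

Let $A$ be a finite dimensional Hopf algebra over a field $k$. The category $\stmod A$ is monoidal triangulated, all of its objects are dualizable, and $\End(\unit)$ is a quotient of $k$. By Corollary~\ref{cor:ideal}, no thick two-sided ideal other than $0$ and $\stmod A$ is strongly generated. This requires neither a braiding nor finite generation of the cohomology of $A$.

\subsection{Stable categories of finite groups}

Let $G$ be a finite group and $k$ a field whose characteristic divides the order of $G$. For a general $G$ the thick subcategories of $\stmod kG$ are much more plentiful than the ideals, and are not classified. Nevertheless we can say which of them are strongly generated.

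\begin{thm}\label{thm:groups}
A thick subcategory of $\stmod kG$ is strongly generated if and only if it is the sum of the categories $\stmod B$ over some set of blocks $B$ of $kG$.
\end{thm}

\begin{proof}
Such a sum is strongly generated by the sum of its simple modules, as the radical filtration shows. Conversely, let $\Sub=\langle g\rangle_n$ be a thick subcategory. Write $\Hom^*$ for graded morphisms in $\stmod kG$.

Choose classes $\zeta_1,\dots,\zeta_r\in H^*(G;k)$ of positive even degree such that $H^*(G;k)$ is finite over $R=k[\zeta_1,\dots,\zeta_r]$. We use two standard facts \cite[Chapters~4 and~5]{benson}. The $R$-module $\Hom^{>0}(x,y)=\Ext^{>0}_{kG}(x,y)$ is finitely generated for all $x$ and $y$. Moreover, for all positive $N_1,\dots,N_r$,
\begin{equation}\label{eq:koszul}
\cone(\zeta_1^{N_1})\otimes\dots\otimes\cone(\zeta_r^{N_r})=0\quad\text{in }\stmod kG .
\end{equation}

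Given an object $t$, a finite set of homogeneous generators of $\Hom^{>0}(g,t)$ defines a morphism to $t$ from a finite sum of suspensions of $g$. Let $t\to t'$ be the map to its cone. Then $\Hom^*(g,t)\to\Hom^*(g,t')$ vanishes in positive degrees, and so vanishes after inverting any one $\zeta_j$. Perform this construction $n$ times in succession, and call the composite $\alpha_t\colon t\to Lt$. Its cone is in $\Sub$. Lemma~\ref{lem:ghost}, applied to functors of the form $\Hom^*(-,x)[\zeta_j^{-1}]$, shows that for all $s\in\Sub$, all $\varphi\colon s\to t$ and all $j$, the composite $\alpha_t\varphi$ is annihilated by a power $\zeta_j^{N}$. It therefore factors through $s\otimes\cone(\zeta_j^{N})$. This object lies in $\Sub$, being the cone of a morphism between suspensions of $s$.

Now start with any $\varphi\colon s\to t$ with $s\in\Sub$. The composite $s\to Lt$ factors through some $s_1=s\otimes\cone(\zeta_1^{N_1})\in\Sub$. In turn $s_1\to Lt\to L^2t$ factors through some $s_2=s_1\otimes\cone(\zeta_2^{N_2})$, and so on. After $r$ steps we find that $s\to L^rt$ factors through $s_r$, which is zero by \eqref{eq:koszul}. So $t\to L^rt$ kills $\Sub$, and its cone is in $\Sub$.

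Lemma~\ref{lem:adjoint} now gives triangles $e\to t\to f\to\Sigma e$ with $e\in\Sub$ and $f\in\Sub^\perp$. By Tate duality $\Hom(f,s)$ is dual to $\Hom(s,\Sigma^{-1}f)$, and so vanishes for all $s\in\Sub$. Hence $\stmod kG=\Sub\oplus\Sub^\perp$.

Each non-projective simple module is indecomposable in $\stmod kG$, so it lies in one of the two factors. Two simple modules with a non-zero $\Ext^1$ between them lie in the same factor, and therefore so do all the simple modules of a block $B$. Since these generate $\stmod B$, the result follows.
\end{proof}

For instance, the subcategory $\langle k\rangle$ generated by the trivial module is strongly generated only when it is the whole stable category of the principal block. This subcategory generates the unit ideal, so the theorem for ideals gives no obstruction to its strong generation.

\end{document}
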